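\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf Uniqueness and universality of self-similar single point blow-up for a porous medium equation with source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The radially decreasing self-similar blow-up profile of
$$
\partial_t u=\Delta u^m+u^p \quad\hbox{in } (0,T)\times\real^N,\qquad 1<m<p,
$$
is shown to be unique when $(N-2)p\le (N+2)m$, and to describe the blow-up of every radially nonincreasing solution vanishing at infinity. For arbitrary $p>m$, decreasing profiles exist if and only if $N$ is smaller than an explicit number $N_*(m,p)$. When $N\ge N_*$, the blow-up of such solutions is always of type~II.
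\end{abstract}

\noindent {\bf AMS Subject Classification:} 35B44, 35C06, 35K65, 35K57, 34B40.

\medskip

\noindent {\bf Keywords:} Porous medium equation, single point blow-up, self-similar solutions, uniqueness, type~II blow-up.

\section{Introduction}

In the porous medium equation with source
\begin{equation}\label{PME}
\partial_t u=\Delta u^m+u^p,\qquad (t,x)\in(0,T)\times\real^N,
\end{equation}
with $m>1$, $p>1$ and $N\ge1$, the reaction drives large solutions to infinity in finite time while the diffusion spreads them out. The outcome has been studied since the 1970s by Samarskii, Kurdyumov and their school, see \cite{GKMS80} and \cite[Chapter~IV]{SGKM}. A bell-shaped solution blows up in the whole space if $p<m$, on a bounded region if $p=m$, and at a single point if $p>m$. The last case, known as the LS-regime, is our subject, and we assume throughout that
\begin{equation}\label{exp}
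1<m<p .
\end{equation}
The Sobolev exponent is $p_S:=m(N+2)/(N-2)$ if $N\ge3$ and $p_S:=\infty$ if $N\le2$.

The singularity is expected to be described by a self-similar solution
\begin{equation}\label{SS}
(T-t)^{-\alpha}f\big(|x|(T-t)^{-\beta}\big),\qquad \alpha:=\frac1{p-1},\quad \beta:=\frac{p-m}{2(p-1)},
\end{equation}
where $f'(0)=0$ and
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{r}(f^m)'-\beta rf'-\alpha f+f^p=0,\qquad r>0 .
\end{equation}
The constant $\kappa:=\alpha^\alpha$ solves \eqref{ODE}. A positive nonconstant solution $f\in C^2([0,\infty))$ with $f'(0)=0$ will be called a \emph{profile}, and a \emph{monotone profile} if it is nonincreasing.

A monotone profile is known to exist for $p<p_S$ \cite[Chapter~IV]{SGKM}. Profiles are not unique in general, since oscillating ones appear when $p$ is close to $m$, see \cite{SGKM} for $N=1$ and \cite{IS2} for $N\ge2$. For supercritical exponents we refer to \cite{GV97,IS1}. Numerical experiments have long indicated that bell-shaped solutions forget their initial data and select one monotone profile \cite{DDV,SGKM}. The closest rigorous result is due to Galaktionov \cite{G95}: for $N=1$ and symmetric, nonincreasing, compactly supported data, the rescaled solution approaches some nontrivial profile. In higher dimensions, bounds on the blow-up rate of radial solutions are available for $p<p_S$ \cite{So09}. To our knowledge, the uniqueness of the monotone profile has remained open in every dimension, including $N=1$, and so has the convergence to it for $N\ge2$.

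\medskip

We settle both questions. Set
\begin{equation}\label{Nstar}
\mu:=\frac\alpha\beta=\frac2{p-m},\qquad
N_*:=2+2p\mu+\min_{0<\sigma\le(m-1)\mu}\Big\{\sigma+\frac{2p\mu}{\sigma}\Big\}.
\end{equation}
The condition $p\le p_S$ reads $N\le2+2m\mu$, and so implies $N<N_*$. Note also that \eqref{SS} is nondecreasing in time exactly when $r^\mu f(r)$ is nondecreasing.

\begin{theorem}\label{th:1}
Assume \eqref{exp}.
\begin{itemize}
\item[(a)] If $N<N_*$, there is exactly one monotone profile $f_*$ for which $r^\mu f_*(r)$ is nondecreasing. It satisfies $f_*'<0$ in $(0,\infty)$, and $r^\mu f_*(r)$ has a limit $w^*\in(0,\infty)$ as $r\to\infty$.
\item[(b)] If $p\le p_S$, then $f_*$ is the only monotone profile.
\item[(c)] If $N\ge N_*$, there is no monotone profile.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:2}
Assume \eqref{exp}. Let $u_0\in C(\real^N)$ be nonnegative, radially symmetric and nonincreasing, with $u_0(x)\to0$ as $|x|\to\infty$. Suppose that the corresponding solution $u$ to \eqref{PME} blows up at a time $T<\infty$. Then $u(T,x):=\lim_{t\to T}u(t,x)$ exists and is finite for $x\neq0$.
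\begin{itemize}
\item[(a)] If $p\le p_S$, then
\begin{equation}\label{ratio}
\lim_{(t,x)\to(T,0),\ t<T}\ \frac{(T-t)^\alpha\,u(t,x)}{f_*\big(|x|(T-t)^{-\beta}\big)}=1 .
\end{equation}
Moreover, $(T-t)^\alpha u(t,(T-t)^\beta y)\to f_*(|y|)$ uniformly in $y\in\real^N$ as $t\to T$, and $|x|^\mu u(T,x)\to w^*$ as $x\to0$.
\item[(b)] If $N\ge N_*$, then $(T-t)^\alpha\|u(t)\|_\infty\to\infty$ as $t\to T$, that is, the blow-up is of type~II.
\end{itemize}
\end{theorem}

For example, $N_*=19$ for $\partial_tu=\Delta u^2+u^4$. Both theorems depend on the assumption $m>1$: for $m=1$ and $p\le p_S$ there is no bounded profile \cite{GK85}. The existence of a profile for every $p>p_S$ is stated in \cite{IS1}. We do not use that work, and Theorem~\ref{th:1}(c) shows that such a profile cannot be monotone when $N\ge N_*$. Non-radial solutions are not considered here, and when $p>p_S$ and $N<N_*$ we only obtain the alternative given by Propositions~\ref{pr:limit} and~\ref{pr:conv}.

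The proof of Theorem~\ref{th:1} is built on the method that Iagar and Lauren\c cot \cite{IL13}, following Chen, Qi and Wang \cite{CQW03}, used for very singular solutions of a fast diffusion equation with gradient absorption. In that setting, the equation for $w=r^\mu f$ (with the appropriate $\mu$) is invariant under dilations except for one term. The sign of this term orders the shooting orbits as long as $w'>0$, and two ordered orbits drift apart, so that at most one of them is admissible. For \eqref{ODE} the corresponding term has the wrong sign, which reflects the instability caused by a change of $T$. We recover the mechanism by differentiating the equation and comparing orbits at equal values of the logarithmic slope $-rf'/f$, a quantity familiar from Kwong's work \cite{Kw89}, rather than at equal radii. There is again a single term breaking the dilation invariance, and it has the right sign exactly when $\partial_tu/u^p$ increases with $|x|$.

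After some preliminaries in Section~\ref{sec:basic}, we prove this monotonicity property in Section~\ref{sec:mono}, where the shooting parameters are divided into three sets as in \cite{CQW03,IL13}. These sets are described in Sections~\ref{sec:A}--\ref{sec:B}. The description shows that the required sign holds on every admissible orbit, and it also produces $N_*$. Theorem~\ref{th:2} is deduced in Section~\ref{sec:blow} by maximum principle and intersection arguments, whose origins are indicated there. The standard parabolic tools are stated in the Appendix.

\section{Monotone self-similar blow-up profiles}\label{sec:prof}

We use the abbreviations
$$
\gamma:=m\mu,\qquad n:=1+(m-1)\mu>1,\qquad q:=\frac pm>1,\qquad \theta:=\frac{m-1}m,
$$
so that $\gamma+2=p\mu$ and $n+1=1/\beta$. The letter $K$ denotes positive constants.

For $a>0$, let $f=f(\cdot;a)$ be the solution to \eqref{ODE} with $f(0)=a$ and $f'(0)=0$, and let $[0,R(a))$ be the maximal interval on which it exists and is positive. On this interval $f^m$ solves a radial semilinear equation with smooth nonlinearity. Hence $f$ is a smooth even function which depends smoothly on $a$. We put
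$$
w(r)=w(r;a):=r^\mu f(r;a),\qquad Z(r):=\frac\beta m\,r^2f(r)^{1-m}.
$$

\subsection{Elementary properties of $f(\cdot;a)$}\label{sec:basic}

\begin{lemma}\label{le:end}
If $R(a)<\infty$, then $f(r)\to0$ and $(f^m)'(r)$ has a finite limit as $r\to R(a)$.
\end{lemma}

\begin{proof}
Integration of \eqref{ODE} gives
$$
r^{N-1}(f^m)'(r)=\beta r^Nf(r)+\int_0^r\big((\alpha-N\beta)f-f^p\big)(s)\,s^{N-1}\,ds .
$$
Thus $(f^m)'\le\beta rf+Kr$, so that $f$ is bounded on $[0,R(a))$, and then so is $(f^m)'$. Therefore $f$ has a limit at $R(a)$, which is zero by maximality. The identity then provides the limit of $(f^m)'$.
\end{proof}

The function $v(s):=w(e^s)^m$ solves
\begin{equation}\label{EF}
v''=(Z-b)v'+cv-v^q,\qquad Z=\frac\beta m\,e^{s/\beta}v^{-\theta},
\end{equation}
with $b:=N-2-2\gamma$ and $c:=\gamma(N-2-\gamma)$. We draw two consequences.

\begin{lemma}\label{le:sub}
Let $p\le p_S$. If $w'(r_0)\le0$ for some $r_0\in(0,R(a))$, then $w'<0$ in $(r_0,R(a))$ and $R(a)<\infty$.
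\end{lemma}

\begin{proof}
Let $\Pi(v):=v^{q+1}/(q+1)-cv^2/2$ and $H:=(v')^2/2+\Pi(v)$. Then $H(-\infty)=0$ and $H'=(Z-b)(v')^2$. Since $b\le0$ and $v'>0$ near $-\infty$, the function $H$ is positive and nondecreasing. At a critical point $s_0$ of $v$ we thus have $\Pi(v(s_0))>0$. By the form of $\Pi$, this implies $\Pi'(v(s_0))>0$ and $\Pi<\Pi(v(s_0))$ on $[0,v(s_0))$. In particular $v''(s_0)<0$.

Consequently $v$ has exactly one critical point $s_0\le\log r_0$, and $v'<0$ beyond it. If $R(a)=\infty$, then $v$ decreases to a limit $\ell\in[0,v(s_0))$, while
$$
\liminf_{s\to\infty}\frac{v'(s)^2}2\ge\Pi(v(s_0))-\Pi(\ell)>0 .
$$
This is impossible.
\end{proof}

\begin{lemma}\label{le:tail}
If $R(a)=\infty$, then $w(r;a)$ has a limit in $[0,\infty]$ as $r\to\infty$. Each number in $(0,\infty)$ is the limit for at most one value of $a$.
\end{lemma}

\begin{proof}
Fix $L>0$. There are positive constants $s_L$, $c_L$, $K_L$ such that $Z-b\ge c_Le^{s/\beta}$ and $|cv-v^q|<c_LK_L$ whenever $s\ge s_L$ and $v(s)\le L$. Suppose that $v(s_0)\le L$ and $|v'(s_0)|\ge K_Le^{-s_0/\beta}$ for some $s_0\ge s_L$. By \eqref{EF}, $|v'|$ then increases for $s\ge s_0$ as long as $v\le L$. If $v'(s_0)<0$, this forces $v$ to vanish, which is excluded. Hence the bounded function $\min\{v,L\}$ has derivative at least $-K_Le^{-s/\beta}$ for a.e. $s\ge s_L$, and so it converges. As $L$ is arbitrary, $v$ converges in $[0,\infty]$. If the limit is finite, the choice $L>\sup v$ rules out the case $v'(s_0)>0$ as well, and $v'=O(e^{-s/\beta})$.

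Now let $v_1$ and $v_2$ have the same limit in $(0,\infty)$. Their difference $d$ solves $d''=(Z_1-b)d'+Qd$, where $Q$ is bounded near $+\infty$ because $e^{s/\beta}v_2'$ is. Since $d'\to0$, for large $s$ we have
$$
|d'(s)|=\Big|\int_s^\infty e^{-\int_s^\sigma(Z_1-b)}\,(Qd)(\sigma)\,d\sigma\Big|\le Ke^{-s/\beta}\sup_{[s,\infty)}|d| .
$$
Since $d\to0$, integration yields $\sup_{[s,\infty)}|d|\le K\beta e^{-s/\beta}\sup_{[s,\infty)}|d|$. So $d$ vanishes for large $s$, and hence identically.
\end{proof}

To describe the limit $a\to\infty$, let $\Theta$ be the radial solution to $\Delta\Theta^m+\Theta^p=0$ with $\Theta(0)=1$, and let $[0,S)$ be its interval of positivity. The function $\tilde f(s):=a^{-1}f(a^{-1/\mu}s;a)$ solves $\Delta\tilde f^m+\tilde f^p=a^{1-p}(\alpha\tilde f+\beta s\tilde f')$ with $\tilde f(0)=1$. By continuous dependence,
\begin{equation}\label{large}
a^{-1}f(a^{-1/\mu}\,\cdot\,;a)\longrightarrow\Theta\quad\hbox{in }C^2_{\rm loc}([0,S))\ \hbox{ as }a\to\infty .
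\end{equation}

\subsection{Dilation invariant variables and monotonicity}\label{sec:mono}

In the rest of Section~\ref{sec:prof} we take $a>\kappa$. Define
$$
g:=f^{-1/\mu},\qquad h:=g-rg' .
$$
Then $g'$ has the sign of $-f'$, $h$ has the sign of $w'$, and $h'=-rg''$. Since $f^m=g^{-\gamma}$, $f^p=g^{-\gamma-2}$ and $\alpha f+\beta rf'=\alpha g^{-\mu-1}h$, equation \eqref{ODE} becomes
\begin{equation}\label{eqg}
gg''+\frac{N-1}r\,gg'=\frac1\gamma+(\gamma+1)(g')^2-\frac\beta m\,g^nh .
\end{equation}
In particular,
\begin{equation}\label{g0}
\gamma Ng(0)g''(0)=1-\alpha a^{1-p}>0,
\end{equation}
and we may define
$$
R_1(a):=\sup\{r\in(0,R(a))\ :\ g'>0\hbox{ and }h>0\hbox{ in }(0,r)\}>0 .
$$
In $(0,R_1(a))$ we have $0<rg'<g$, so $g$ grows at most linearly. Hence, if $R_1(a)$ is finite, then $R_1(a)<R(a)$ and exactly one of $g'$ and $h$ vanishes at $R_1(a)$.

On $(0,R_1(a))$ we introduce
$$
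X:=\frac{rg'}g=-\frac{rf'}{\mu f}\in(0,1),\qquad \xi:=\log\frac X{1-X},\qquad Y:=\frac{rgg''}{g'h}.
$$
Unlike $Z$, these quantities are invariant under the dilations $f\mapsto\lambda^\mu f(\lambda\,\cdot)$. On this interval $Y$ has the sign of $g''$, and
\begin{equation}\label{gnh}
(g^nh)'=g^{n-1}g'h\,(n-Y),\qquad Z\ge\frac\beta m\,a^{1-m}r^2 .
\end{equation}
The quantity $\alpha g^nh$ is the ratio $\partial_tu/u^p$ for the solution \eqref{SS}.

\begin{lemma}\label{le:sys}
Let $\Phi(X,Y):=2XY(Y+\gamma+1)-(Y-1)(Y+N-1)$. In $(0,R_1(a))$,
\begin{equation}\label{sys}
r\xi'=1+Y,\qquad rY'=\Phi(X,Y)+Z\,(Y-n),\qquad rZ'=\big(2+(n-1)X\big)Z .
\end{equation}
As $r\to0$ we have $X\to0$, $Y\to1$, and
\begin{equation}\label{origin}
\frac ZX\to\zeta(a):=\frac{N\alpha}{a^{p-1}-\alpha},\qquad
\frac{Y-1}X\to\eta(a):=\frac{2(\gamma+2)-(n-1)\zeta(a)}{N+2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $1-X=h/g$, we have $rX'=X(1-X)+r^2g''/g=X(1-X)(1+Y)$, which is the first equation. The third follows from $Z=(\beta/m)r^2g^{n-1}$. For the second, write $Y=P/Q$ with $P:=rgg''$ and $Q:=g'h$. Then $rQ'=(1-2X)P$. We differentiate \eqref{eqg}, using $r^2(gg'/r)'=P-Q$ and $(g^nh)'=g^{n-1}(nQ-P)$, and find
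$$
rP'=P+r^2(gg'')'=P+2(\gamma+1)XP-(N-1)(P-Q)+Z(P-nQ).
$$
Therefore
$$
rY'=Y+2(\gamma+1)XY-(N-1)(Y-1)+Z(Y-n)-(1-2X)Y^2,
$$
as claimed.

By \eqref{g0}, the functions $X$, $Y$, $Z$ are smooth and even near $r=0$, with $X\sim r^2g''(0)/g(0)$ and $Y(0)=1$. The limit of $Z/X$ follows from \eqref{g0}. Moreover, $Y=1+\eta X+O(r^4)$ and $rY'=2\eta X+O(r^4)$ for some $\eta\in\real$. The equation for $Y$ gives $2\eta=2(\gamma+2)-N\eta-(n-1)\zeta(a)$.
\end{proof}

For later use we record that
\begin{align}
\Phi(X,Y)&=(2X-1)Y^2+\big(2(\gamma+1)X+2-N\big)Y+N-1,\label{Phi2}\\
\Phi(1,1+\sigma)&=\sigma^2+(2+2p\mu-N)\sigma+2p\mu .\nonumber
\end{align}
By the second identity and \eqref{Nstar},
\begin{equation}\label{crit}
N<N_*\quad\Longleftrightarrow\quad\Phi(1,\cdot)>0\ \hbox{ on }[1,n].
\end{equation}

As long as $Y\in(0,n)$, the function $\xi$ increases from $-\infty$ and can serve as the independent variable. Then $X=e^\xi/(1+e^\xi)$ is the same function for all orbits, and
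\begin{equation}\label{sysxi}
\frac{dY}{d\xi}=\frac{\Phi(X,Y)}{1+Y}-Z\,\frac{n-Y}{1+Y},\qquad
\frac{d\log Z}{d\xi}=\frac{2+(n-1)X}{1+Y}.
\end{equation}
The next result is our counterpart of the monotonicity lemma of \cite{CQW03,IL13}.

\begin{lemma}[Monotonicity lemma]\label{le:mono}
Let $\kappa<a_1<a_2$ and $\xi_0\le\infty$. Assume that the corresponding solutions $(Y_i,Z_i)$ to \eqref{sysxi} are defined on $(-\infty,\xi_0)$ and satisfy $0<Y_i<n$ there. Then $Y_1<Y_2$ and $Z_1>Z_2$ on this interval, and
\begin{equation}\label{gap}
\frac d{d\xi}(Y_2-Y_1)\ge\Big(\frac{Z_2}{n+1}-K\Big)(Y_2-Y_1),
\end{equation}
where $K$ depends only on $N$, $m$ and $p$.
\end{lemma}

\begin{proof}
The function $\zeta$ is decreasing and, since $n>1$, the function $\eta$ is increasing. By \eqref{origin}, $Y_1<Y_2$ and $Z_1>Z_2$ near $\xi=-\infty$. As long as $Y_1<Y_2$, the quotient $Z_1/Z_2$ increases by \eqref{sysxi}, and so remains larger than one. The difference $D:=Y_2-Y_1$ solves
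$$
\frac{dD}{d\xi}=\frac{\Phi(X,Y_2)}{1+Y_2}-\frac{\Phi(X,Y_1)}{1+Y_1}
+\frac{(n+1)Z_2\,D}{(1+Y_1)(1+Y_2)}+(Z_1-Z_2)\,\frac{n-Y_1}{1+Y_1}.
$$
As long as $D>0$, the last term is positive. Since $\Phi(X,Y)/(1+Y)$ is Lipschitz continuous on $[0,1]\times[0,n]$, we obtain \eqref{gap} as long as $D>0$. This inequality in turn prevents $D$ from vanishing.
\end{proof}

We now partition $(\kappa,\infty)$ into the sets
\begin{align*}
A&:=\{a>\kappa\ :\ R_1(a)<\infty,\ h(R_1(a))=0\},\\
B&:=\{a>\kappa\ :\ R_1(a)=\infty\},\\
C&:=\{a>\kappa\ :\ R_1(a)<\infty,\ g'(R_1(a))=0\}.
\end{align*}

\begin{lemma}\label{le:open}
If $a\in A$, then $w'$ changes sign at $R_1(a)$. If $a\in C$, then $f'$ changes sign at $R_1(a)$. The sets $A$ and $C$ are open.
\end{lemma}

\begin{proof}
Let $a\in A\cup C$ and suppose that $g''(R_1(a))=0$. If $a\in C$, then \eqref{eqg} gives $f(R_1(a))=\kappa$, so that $f\equiv\kappa$, a contradiction. If $a\in A$, then \eqref{eqg} at $R_1(a)$ shows that the linear function $r\mapsto g'(R_1(a))\,r$ solves \eqref{eqg}. It has the same Cauchy data as $g$ at $R_1(a)$, which contradicts $g(0)>0$. The zero of $g'$ or $h$ at $R_1(a)$ is therefore simple. Openness follows from this, \eqref{g0} and continuous dependence in $C^2$.
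\end{proof}

\subsection{Description of $A$}\label{sec:A}

\begin{lemma}\label{le:A}
We have $a\in A$ if and only if $Y$ takes the value $n$ in $(0,R_1(a))$.
\end{lemma}

\begin{proof}
If $Y$ does not take the value $n$, then $Y<n$. By \eqref{gnh}, $g^nh$ increases, and so $a\notin A$.

Otherwise, let $r_0$ be the first point where $Y=n$. Then $\Phi(X(r_0),n)=r_0Y'(r_0)\ge0$. By \eqref{sys} and \eqref{Phi2},
\begin{equation}\label{Yn}
r(Y-n)'=\Phi(X,n)+\big[(2X-1)(Y+n)+2(\gamma+1)X+2-N+Z\big](Y-n).
\end{equation}
Beyond $r_0$, and as long as $Y>0$, the function $X$ increases, so that $\Phi(X,n)>0$ and \eqref{Yn} gives $Y>n$. Hence $Y>n$ in all of $(r_0,R_1(a))$. In particular $g''>0$ there, and $a\notin C$.

If $a\in B$, then $X\to1$ by \eqref{sys} and $Z\to\infty$ by \eqref{gnh}. Thus \eqref{Yn} yields $r(Y-n)'\ge(Y-n)^2/2$ for large $r$, and $Y$ becomes infinite at a finite radius. This is impossible, so $a\in A$.
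\end{proof}

\begin{proposition}\label{pr:A}
If $N<N_*$, then $A$ contains all sufficiently large $a$.
\end{proposition}

\begin{proof}
Define $g$, $h$, $R_1$, $X$, $Y$ with $\Theta$ in place of $f$. Then $g$ solves \eqref{eqg} without its last term, and Lemma~\ref{le:sys} holds with $Z=0$ and $\zeta=0$. Since $\eta>0$ and $\Phi(X,1)>0$, we have $Y>1$ in $(0,R_1)$.

Suppose that $Y\le n$ in $(0,R_1)$. Then $g'$ and $g^nh$ are nondecreasing, so that $R_1=\infty$ and $X\to1$. By \eqref{crit}, $rY'=\Phi(X,Y)$ is bounded below by a positive constant for large $r$, which contradicts $Y\le n$. Hence $Y(s_0)>n$ for some $s_0\in(0,R_1)$.

By \eqref{large} and dilation invariance, for large $a$ we have $a^{-1/\mu}s_0<R_1(a)$, and the function $Y$ associated with $f(\cdot;a)$ exceeds $n$ at this point. Lemma~\ref{le:A} gives $a\in A$.
\end{proof}

\subsection{Description of $C$}\label{sec:C}

\begin{lemma}\label{le:C}
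We have $a\in C$ if and only if $Y$ vanishes somewhere in $(0,R_1(a))$.
\end{lemma}

\begin{proof}
If $Y$ does not vanish, then $g'$ increases and $a\notin C$.

Otherwise, let $r_0$ be the first zero of $Y$. By \eqref{sys} and \eqref{Phi2},
\begin{equation}\label{Y0}
rY'=(2X-1)Y^2+\big[2(\gamma+1)X+2-N+Z\big]Y+N-1-nZ .
\end{equation}
Thus $N-1-nZ(r_0)\le0$. As $Z$ increases, $N-1-nZ<0$ in $(r_0,R_1(a))$, and \eqref{Y0} gives $Y<0$ there. Hence $h'=-rg''>0$ on that interval, and $a\notin A$.

If $a\in B$, then $Z\to\infty$, so that $rY'\le(2X-1)Y^2-5$ for large $r$. The right-hand side is at most $-1$ when $-2\le Y<0$. Therefore $Y\le-2$ for large $r$, and $X\to0$ by \eqref{sys}. But then $rY'\le-Y^2/2$ for large $r$, and $Y$ becomes infinite at a finite radius. This is impossible, so $a\in C$.
\end{proof}

\begin{proposition}\label{pr:C}
The set $C$ contains all $a>\kappa$ sufficiently close to $\kappa$.
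\end{proposition}

\begin{proof}
Let $k:=m\kappa^{m-1}$. The function $\varphi:=\partial_af(\cdot;\kappa)$ solves $k\Delta\varphi-\beta r\varphi'+\varphi=0$ with $\varphi(0)=1$. Hence $\psi:=-\varphi'/r$ satisfies $\psi(0)>0$ and
$$
k(\omega\psi')'=-(1-2\beta)\,\omega\psi,\qquad \omega(r):=r^{N+1}e^{-\beta r^2/(2k)} .
$$
Here $1-2\beta=(m-1)/(p-1)>0$. If $\psi$ were nonnegative, $\omega\psi'$ would be negative and nonincreasing in $(0,\infty)$, and $\psi'$ would tend to $-\infty$, which is absurd. So $\varphi'(r_1)>0$ for some $r_1>0$. For $a>\kappa$ close to $\kappa$ we then have $f'(r_1;a)>0$ and $h>0$ on $[0,r_1]$, whence $a\in C$.
\end{proof}

\subsection{Description of $B$. Uniqueness}\label{sec:B}

By Lemmas~\ref{le:A} and~\ref{le:C},
\begin{equation}\label{strip}
0<Y<n\ \hbox{ in }(0,\infty)\quad\hbox{for every }a\in B .
\end{equation}

\begin{proposition}\label{pr:B}
If $N<N_*$, then $B$ consists of exactly one point. If $N\ge N_*$, then $A$ and $B$ are empty.
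\end{proposition}

\begin{proof}
\textbf{Step 1. The case $N<N_*$.} The sets $A$ and $C$ are open, disjoint and non-empty, so $B\neq\emptyset$ by connectedness. Suppose that $a_1<a_2$ both belong to $B$. By \eqref{sys} and \eqref{strip}, along either orbit $\xi$ maps $(0,\infty)$ increasingly onto $\real$. Lemma~\ref{le:mono} thus applies with $\xi_0=\infty$. Since $Z_2\to\infty$, it follows from \eqref{gap} that $Y_2-Y_1\to\infty$, in contradiction with \eqref{strip}.

\medskip

\noindent\textbf{Step 2. The case $N\ge N_*$.} By \eqref{crit} and $\Phi(1,1)>0$, there is $\nu\in(1,n]$ with $\Phi(1,\nu)\le0$. Then $\Phi(X,\nu)<0$ for $X<1$. For any $a>\kappa$, \eqref{sys} gives $Y'<0$ wherever $Y=\nu$. Hence $Y<\nu$ in $(0,R_1(a))$, and $a\notin A$ by Lemma~\ref{le:A}. If $a\in B$, then $0<Y<\nu$ and
$$
r(\nu-Y)'\ge\Phi(X,\nu)-\Phi(X,Y)+Z(\nu-Y)\ge(Z-K)(\nu-Y).
$$
Since $Z\to\infty$, the function $\nu-Y$ is unbounded, a contradiction.
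\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $f(\cdot;a)$ be a monotone profile. Since $N(f^m)''(0)=\alpha a-a^p$ and $f(\cdot;\kappa)\equiv\kappa$, we have $a>\kappa$. By Lemma~\ref{le:open}, $a\in A\cup B$, and (c) follows from Proposition~\ref{pr:B}. The possibility $a\in A$ is excluded by Lemma~\ref{le:open} if $w$ is nondecreasing, and by Lemma~\ref{le:sub} if $p\le p_S$. Proposition~\ref{pr:B} then gives the uniqueness in (a) and (b).

Conversely, let $N<N_*$ and let $a$ be the element of $B$. Then $f'<0$ and $w'>0$ in $(0,\infty)$. By \eqref{sys} and \eqref{strip} we have $r\xi'>1$, so that $rw'/w=\mu(1-X)\le K/r$ for $r\ge1$. Hence $w$ increases to a finite limit $w^*>0$.
\end{proof}

\section{Behavior near the blow-up time}\label{sec:blow}

Let $u$ be as in Theorem~\ref{th:2}. We write $u=u(t,r)$ with $r=|x|$, set $t_0:=T/2$, and use the properties (P1)--(P4) listed in the Appendix. Comparison with spatially constant solutions and with a Barenblatt solution provides $r_0>0$ and $\delta>0$ such that
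\begin{equation}\label{lower}
u(t,0)\ge\kappa(T-t)^{-\alpha}\quad\hbox{and}\quad u(t,r)\ge2\delta\qquad\hbox{for }t\in[t_0,T),\ r\in[0,r_0].
\end{equation}
For $a>0$, let $u_a$ be the function \eqref{SS} with $f=f(\cdot;a)$, where $f$ is extended by zero beyond $R(a)$ if $R(a)<\infty$. In that case $f$ is continuous by Lemma~\ref{le:end}, and $(f^m)'$ has a nonnegative jump at $R(a)$, so $u_a$ is a weak subsolution to \eqref{PME}.

\subsection{Upper bounds}

The first bound follows the method of Friedman and McLeod \cite{FM85}, which was adapted to quasilinear equations in \cite{GP86}. We add a lower order term to the auxiliary function in order to stay away from the free boundary.

\begin{lemma}\label{le:space}
There is $K>0$ such that $u(t,r)\le K(1+r^{-\mu})$ for $t\in[t_0,T)$ and $r>0$.
\end{lemma}

\begin{proof}
In the set $\{u>0\}$, put $U:=u^m$ and $G:=-U_r/r\ge0$, and define
$$
\mathcal L\phi:=\frac{\phi_t}{mU^\theta}-\phi_{rr}-\frac{N+1}r\,\phi_r+\frac{\theta rG}U\,\phi_r .
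$$
This is a parabolic operator acting on radial functions in $\real^{N+2}$. Differentiating $U_t=mU^\theta(\Delta U+U^q)$ and using $\Delta U=-rG_r-NG$, we get
$$
\mathcal LG=(q+\theta)U^{q-1}G-\theta N\,\frac{G^2}U .
$$
Since $u(t_0)$ is not constant on its positivity set, the strong maximum principle gives $G(t_0,\cdot)>0$ there.

Let $T_1:=T+1$, $\e>0$ and $F(t,U):=\e\,[(T_1-t)U^q-\alpha U^{1/m}]$. Then
$$
\frac{F_t}{mU^\theta}+U^qF_U=qU^{q-1}F,\qquad
F_{UU}+\frac{\theta F_U}U=\e(T_1-t)\,q(q-1+\theta)U^{q-2}\ge0,
$$
and therefore
$$
\mathcal L\big[F(t,U)\big]=qU^{q-1}F+2GF_U-r^2G^2\Big(F_{UU}+\frac{\theta F_U}U\Big)\le qU^{q-1}F+2GF_U .
$$
The function $J:=G-F(t,U)$ thus satisfies
$$
\mathcal LJ\ge\Big(qU^{q-1}-\frac{\theta NG}U\Big)J+G\Big(\theta U^{q-1}-\frac{\theta NF}U-2F_U\Big).
$$
The last term is nonnegative provided $\e T_1(\theta N+2q)\le\theta$.

For $T'\in(t_0,T)$, the set
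$$
\Omega:=\{(t,r)\ :\ t_0\le t\le T',\ u(t,r)\ge\kappa(T_1-t)^{-\alpha}\}
$$
is a compact subset of $\{u>0\}$. Reducing $\e$, independently of $T'$, we have $J\ge0$ on $\Omega\cap\{t=t_0\}$. Where $u=\kappa(T_1-t)^{-\alpha}$ we have $F=0$, so $J\ge0$ there too. The maximum principle gives $J\ge0$ in $\Omega$.

It follows that $-(u^m)_r\ge\e ru^p/2$ wherever $t\ge t_0$ and $u\ge(2\alpha)^\alpha$. If $u(t,r)\ge(2\alpha)^\alpha$, this inequality holds on all of $[0,r]$, and integration yields $u(t,r)^{m-p}\ge\e(p-m)r^2/(4m)$.
\end{proof}

By Lemma~\ref{le:space} and (P4), $u$ extends continuously to $t=T$ for $x\ne0$. This is the first assertion of Theorem~\ref{th:2}. Next we bound the blow-up rate by intersection comparison with a vanishing self-similar solution, a device that goes back to \cite{GP86,SGKM}.

\begin{lemma}\label{le:typeI}
If $p\le p_S$, then $(T-t)^\alpha u(t,0)$ is bounded on $[t_0,T)$.
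\end{lemma}

\begin{proof}
\textbf{Step 1. Choice of $a$.} Let $M_0:=u(t_0,0)$ and $M_1:=\max_{[0,r_0]}|u_r(t_0,\cdot)|$. Fix $r_1\in(0,r_0)$ with $\mu\delta/r_1>M_1$. It is classical that $S<\infty$ if $p<p_S$, and that $\Theta(s)^m=(1+s^2/(N(N-2)))^{-(N-2)/2}$ if $p=p_S$, see \cite[Chapter~I]{QS}. In both cases $s^\mu\Theta(s)\to0$ as $s\to S$. So there is $s_1\in(0,S)$ at which $s^\mu\Theta<\delta r_1^\mu$ and $(s^\mu\Theta)'<0$. By \eqref{large} and Lemma~\ref{le:sub}, we can fix $a$ so large that $R(a)<\infty$ and
$$
f>M_0T^\alpha\ \hbox{ on }[0,a^{-1/\mu}s_1],\qquad
w<\delta r_1^\mu\ \hbox{ and }\ w'<0\ \hbox{ on }[a^{-1/\mu}s_1,R(a)).
$$
Recall that $r^\mu u_a(t,r)=w(r(T-t)^{-\beta})$. At any point with $t\in[t_0,T)$ and $\delta\le u_a\le M_0$, we therefore have
\begin{equation}\label{steep}
r<r_1\qquad\hbox{and}\qquad\partial_ru_a<-\frac{\mu u_a}r<-M_1 .
\end{equation}

\noindent\textbf{Step 2. Comparison.} By \eqref{steep}, the equation $u_a(t,\cdot)=\delta$ has a single root $\varrho(t)<r_0$, which is continuous in $t$. At this root $u>u_a$ by \eqref{lower}. Also by \eqref{steep}, $(u-u_a)(t_0,\cdot)$ has a positive derivative at each of its zeros in $[0,\varrho(t_0)]$. It thus changes sign exactly once, and it is negative at $r=0$.

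Suppose that $u(t_1,0)=u_a(t_1,0)$ for some $t_1\in(t_0,T)$. By Lemma~\ref{le:zero}, for $t>t_1$ the function $(u-u_a)(t,\cdot)$ has neither a sign change nor a multiple zero in $[0,\varrho(t)]$. Together with \eqref{lower}, this gives $u(t,\cdot)>u_a(t,\cdot)$ on $[0,r_0]$. Choose $t_2\in(t_1,T)$ with $R(a)(T-t_2)^\beta<r_0$. By continuity, $u(t_2,\cdot)\ge u_a(t_2+\tau,\cdot)$ in $\real^N$ for some small $\tau>0$. The comparison principle yields $u(t,0)\ge a(T-\tau-t)^{-\alpha}$ for $t\in(t_2,T-\tau)$, so that $u$ blows up before $T$. This contradiction shows that $(T-t)^\alpha u(t,0)<a$ on $[t_0,T)$.
\end{proof}

\subsection{Convergence to self-similarity}

The next two propositions hold for all $p>m$. The idea of deducing convergence from the drop of the intersection number at an endpoint is borrowed from the theory of one-dimensional and radial semilinear equations, see \cite{Ma78,CP96}.

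\begin{proposition}\label{pr:limit}
The limit $a_\infty:=\lim_{t\to T}(T-t)^\alpha u(t,0)$ exists in $[\kappa,\infty]$.
\end{proposition}

\begin{proof}
Otherwise there is an interval of values $a>\kappa$ for each of which $u(t,0)=u_a(t,0)$ along a sequence of times tending to $T$. Let $\ell:=r_0^\mu u(T,r_0)\in(0,\infty)$. By Lemma~\ref{le:tail}, we can pick $a$ in this interval such that either $R(a)<\infty$, or $w(\cdot;a)$ has a limit different from $\ell$.

In the first case, for $t$ close to $T$ we choose a continuous function $\varrho$ with $0<\varrho(t)<R(a)(T-t)^\beta<r_0$ and $u_a(t,\varrho(t))\le\delta$. In the second case we take $\varrho\equiv r_0$. In both cases, for $t$ close to $T$, the functions $u$ and $u_a$ are positive for $r\le\varrho(t)$ and differ at $r=\varrho(t)$. By Lemma~\ref{le:zero}, they agree at $r=0$ only finitely many times near $T$, a contradiction. The bound $a_\infty\ge\kappa$ follows from \eqref{lower}.
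\end{proof}

For $\lambda>0$, the function $u^\lambda(t,x):=\lambda^\alpha u(T+\lambda t,\lambda^\beta x)$ solves \eqref{PME} for $-T/\lambda<t<0$. Let $\Sigma:=((-\infty,0]\times\real^N)\setminus\{(0,0)\}$.

\begin{proposition}\label{pr:conv}
If $a_\infty<\infty$, then $f(\cdot;a_\infty)$ is a monotone profile. As $\lambda\to0$, $u^\lambda$ converges locally uniformly in $\Sigma$ to the continuous extension of
$$
W(t,x):=(-t)^{-\alpha}f\big(|x|(-t)^{-\beta};a_\infty\big).
$$
\end{proposition}

\begin{proof}
By assumption and Lemma~\ref{le:space}, $u^\lambda\le K\min\{(-t)^{-\alpha},\lambda^\alpha+|x|^{-\mu}\}$ when $T+\lambda t\ge t_0$. By (P4), every sequence $\lambda\to0$ has a subsequence along which $u^\lambda$ converges locally uniformly in $\Sigma$. The limit $V$ is a continuous, radially nonincreasing weak solution to \eqref{PME}, and
$$
V(t,0)=a_\infty(-t)^{-\alpha}=W(t,0),\qquad V(t,x)\le K|x|^{-\mu}.
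$$

Let $t_1<0$ and $0<r_1<R(a_\infty)(-t_1)^\beta$ be such that $V(t_1,r_1)>0$. If $V(t_1,r_1)\ne W(t_1,r_1)$, then Lemma~\ref{le:zero} applies with $\varrho\equiv r_1$ on a short time interval around $t_1$. The intersection number is finite and drops at every time, which is absurd. Hence $V=W$ wherever both are positive. By continuity in $r$, it follows that $V=W$ for all $|x|<R(a_\infty)(-t)^\beta$.

If $R(a_\infty)$ were finite, $V(t)$ would vanish on the sphere of radius $R(a_\infty)(-t)^\beta$. Its positivity set would then shrink, contrary to (P3). So $R(a_\infty)=\infty$ and $V=W$ for $t<0$. In particular $f(\cdot;a_\infty)$ is nonincreasing, and it is nonconstant because it is bounded by $Kr^{-\mu}$. As $V$ does not depend on the subsequence, the whole family converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
If $N\ge N_*$, then Theorem~\ref{th:1}(c) and Proposition~\ref{pr:conv} force $a_\infty=\infty$. This is (b).

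If $p\le p_S$, then $a_\infty<\infty$ by Lemma~\ref{le:typeI}, and $f(\cdot;a_\infty)=f_*$ by Proposition~\ref{pr:conv} and Theorem~\ref{th:1}(b). The limit $W$ is positive in $\Sigma$, with $W(0,x)=w^*|x|^{-\mu}$. Therefore $u^\lambda/W\to1$ uniformly on the compact set $\{t\le0,\ |x|^{1/\beta}-t=1\}$. In the original variables, this gives \eqref{ratio} and $|x|^\mu u(T,x)\to w^*$. Finally, $u^\lambda(-1,\cdot)\to f_*$ locally uniformly. The convergence is uniform because these functions are radially nonincreasing and $f_*$ vanishes at infinity.
\end{proof}

\appendix
\section{Weak solutions to \eqref{PME} and intersection numbers}

Solutions to \eqref{PME} are understood to be nonnegative continuous functions, bounded on compact time intervals, which satisfy the equation in the sense of distributions. We use the following standard facts, see \cite{SGKM,Va07} and, for (P4), \cite{DB83}.
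\begin{itemize}
\item[(P1)] Nonnegative bounded continuous data generate a unique maximal solution, which is unbounded if its existence time $T$ is finite. The comparison principle holds for bounded weak sub- and supersolutions.
\item[(P2)] Radial symmetry and radial monotonicity are preserved. If $u_0$ vanishes at infinity, so does $u(t)$, uniformly for $t$ in compact subsets of $[0,T)$.
\item[(P3)] Solutions are smooth where they are positive. By comparison with Barenblatt solutions of $\partial_tu=\Delta u^m$, their positivity sets do not shrink.
\item[(P4)] A solution bounded by $M$ in a cylinder is uniformly continuous away from the parabolic boundary. The modulus of continuity depends only on $N$, $m$, $p$, $M$ and the distance to that boundary.
\end{itemize}

We also need the Sturm theorem of \cite{An88,CP96}, see \cite[Theorem~52.28]{QS}. Let $d$ be a radial classical solution to $\partial_td=\Delta d+Q(t,r)d$ in a ball, with $Q$ bounded and $d\ne0$ on the boundary. Then the number of sign changes of $d(t,\cdot)$ is finite after the initial time and is nonincreasing. It drops strictly across each time at which $d(t,\cdot)$ has a multiple zero, and a zero at $r=0$ is always multiple. We use this theorem in the following form.

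\begin{lemma}\label{le:zero}
Let $\varrho$ be a positive continuous function on an interval $I$. Let $u_1$ and $u_2$ be radial solutions to \eqref{PME}, smooth and positive in a neighborhood of $\{t\in I,\ |x|\le\varrho(t)\}$, with $u_1\neq u_2$ for $|x|=\varrho(t)$. Then the number of sign changes of $(u_1-u_2)(t,\cdot)$ in $[0,\varrho(t)]$ is finite and nonincreasing. It drops strictly across each time at which there is a multiple zero, in particular when $u_1(t,0)=u_2(t,0)$.
\end{lemma}

\begin{proof}
The function $d:=u_1^m-u_2^m$ solves $\partial_td=D\Delta d+Qd$, where $D:=mu_1^{m-1}$ and $Q$ are smooth and radial. In the variable $\sigma:=\int_0^rD^{-1/2}\,dr$, this equation reads
$$
\partial_td=d_{\sigma\sigma}+\Big(\frac{N-1}\sigma+E(t,\sigma)\Big)d_\sigma+Qd,
$$
with $E$ smooth and odd in $\sigma$. Multiplying $d$ by $\exp(\frac12\int_0^\sigma E\,d\sigma)$ removes the term $Ed_\sigma$. The new potential is locally bounded, because $E/\sigma$ is. Finally, $d\ne0$ near the lateral boundary, so on short time intervals this boundary can be replaced by a fixed one. The theorem quoted above then applies.
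\end{proof}

\end{document}
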